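\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\BG}{\mathcal{B}G}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\lAut}{\mathrm{lAut}}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{Localic Galois theory from one generic automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Joyal and Tierney, in
the form stated by Dubuc:

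\emph{The pointed connected atomic topoi are exactly the topoi of actions
of localic groups, and the group may be chosen to be the localic group of
automorphisms of the point.}

We write down one automorphism of the point, with coefficients in a
complete Boolean algebra. Its existence shows that the localic group acts
transitively on the fibre of every atom, and the rest is elementary
reasoning with orbits and stabilizers. The proof uses no descent theory,
no generated Grothendieck topologies and no transfinite induction.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the following statement, Theorem B of
\cite{D1}.

\begin{main}
Let $\E$ be a topos, $p\colon\Set\to\E$ a point, and $F=p^*$. Then $\E$ is
connected and atomic if and only if it is equivalent to the category $\BG$
of sets with an action of some localic group $G$. In that case one may
take $G=\lAut(F)=\lAut(p)^{op}$.
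\end{main}

As in \cite{D1}, topoi are Grothendieck topoi and the logic is classical;
we make no claim about other base topoi. The equality
$\lAut(F)=\lAut(p)^{op}$ only records a convention on the direction of
morphisms of points.

Joyal and Tierney \cite[VIII.3, Theorem 1]{JT} deduce the theorem from
their result that open surjections of topoi are of effective descent; see
also \cite[C5.2.13]{J2}, and \cite{MW} for an account of the method.
Dubuc \cite{D1} gave a direct proof, on which \cite{D2} and \cite{DS}
rely. It is the closest earlier work, and the only proof of the general
statement without descent that we know. He presents $\lAut(F)$ by a site,
builds its covers by transfinite recursion, and proves two theorems by
induction on covers: that the action on the fibre of an atom is
transitive, and a lifting lemma \cite[6.7 and 6.10]{D1}. A study of the
site of transitive $G$-sets and the comparison lemma complete his proof.

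We simplify this in three ways.

First, the covers need not be known. To show that a generator of a
presented frame is not zero, it suffices to find one solution of the
relations in which it is not zero. The sets that Dubuc calls
\emph{contents} \cite[6.4]{D1} give such a solution, for all generators at
once, when each is replaced by the interior of its closure. The two
verifications required are those of \cite[6.5]{D1} and of the initial step
of \cite[6.7]{D1}. The idea comes from forcing, where it is well known
that a back-and-forth system yields an isomorphism in a Boolean-valued
extension (see \cite{B}).

Second, the harder of the two inductions can be dropped, because
transitivity alone implies the theorem. It gives a bijection on
subobjects; arrows are then recovered from their graphs, and quotients
from their kernels. This is the familiar argument for Galois categories
\cite[V.4]{SGA1}, in the form used by Bhatt and Scholze
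\cite[7.2.5]{BS}. They work with the topological group of automorphisms,
for which transitivity can fail and has to be assumed.

Third, the facts needed about $G$-sets, which are in \cite[\S7]{D1}, have
the same proofs as for ordinary groups if one uses generalized elements
(compare \cite[5.3]{M}) with non-empty domain.

Besides elementary properties of topoi and locales, we quote only Giraud's
theorem and the density of generating subcategories. No result of
\cite{D1} is assumed. There are six sections:

\medskip
1. The transitivity theorem.

2. Preliminaries on locales and actions.

3. The localic group of automorphisms of a point.

4. Proof of the transitivity theorem.

5. The topos of actions of a localic group.

6. Characterization of pointed connected atomic topoi.
\medskip

Section 1 states the key result, and sections 2 and 3 define its terms.
Section 4 constructs the generic automorphism. Section 5 proves the easy
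direction of the theorem, and section 6 the hard one.

\section{The transitivity theorem}

An \emph{atom} of a topos is a non-zero object whose only subobjects are
$0$ and itself. A topos is \emph{atomic} if every object is a coproduct of
atoms; equivalently, if it is locally connected and Boolean \cite{BD}. An
atomic topos is \emph{connected} when $1$ is an atom. The inverse image of
a point is the same thing as a functor $F\colon\E\to\Set$ preserving
finite limits and all colimits. For $f\colon X\to Y$ and $x\in FX$ we
write $fx$ for $F(f)(x)$.

\begin{assumption}\label{ass}
$\E$ is a connected atomic topos and $F\colon\E\to\Set$ is the inverse
image of a point.
\end{assumption}

\begin{theorem}\label{trans}
Under \ref{ass}, the localic group $\lAut(F)$ acts transitively on $FA$
for every atom $A$.
\end{theorem}

The assumption will be used through the following consequences.

\begin{proposition}\label{atoms}
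Under \ref{ass}:
\begin{enumerate}
\item[i)] Each $FX$ is the union of the sets $FA$, for $A\subset X$ an
atom.
\item[ii)] If $B\to A$ is an arrow between atoms, $FB\to FA$ is
surjective. In particular $FB\neq\emptyset$ for every atom $B$.
\item[iii)] Two arrows $A\rightrightarrows X$ out of an atom are equal if
they agree on one element of $FA$.
\item[iv)] $F$ is faithful and reflects isomorphisms.
\item[v)] Up to isomorphism there is only a set of atoms.
\end{enumerate}
\end{proposition}

\begin{proof}
i) holds because $F$ preserves coproducts. An arrow from a non-zero object
to an atom has non-zero image, so it is an epimorphism. This gives ii),
with $A=1$ for the last clause. It also gives v), since every atom is then
a quotient of a member of a fixed set of generators. In iii), the
equalizer has non-empty fibre, so it is a non-zero subobject of $A$. By
ii) and iii), $F$ is faithful. Hence it reflects monomorphisms and
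epimorphisms, and therefore isomorphisms.
\end{proof}

\section{Preliminaries on locales and actions}

A \emph{locale} $W$ (a localic space in \cite{D1}) is the formal dual of a
frame $\Op(W)$. It is \emph{non-empty} if $0\neq1$ in $\Op(W)$; it need
not then have points. A \emph{partition} of $W$ is a family of pairwise
disjoint opens, some possibly $0$, with join $1$. We use three standard
facts (see \cite{J1}, \cite{JT}).

\medskip
(L1) Sets are regarded as discrete locales. This full embedding preserves
finite limits. A map $W\to S$ to a set is a partition of $W$ indexed by
$S$. The product $W\times S$ is the coproduct of $S$ copies of $W$, so the
functor $S\mapsto W\times S$, from $\Set$ to $\Loc$ or to $\Loc/W$,
preserves colimits.

\smallskip
(L2) If $V$ and $W$ are non-empty, so is $V\times W$. Indeed,
$\Op(V\times W)$ is the tensor product of the sup-lattices $\Op(V)$ and
$\Op(W)$. The function $\Op(V)\times\Op(W)\to\{0,1\}$ which is $1$ exactly
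when both arguments are non-zero preserves joins in each variable. So it
induces a map on the tensor product, which separates $1$ from $0$.

\smallskip
(L3) The regular open subsets of a topological space $P$ form a frame, in
fact a complete Boolean algebra, and $r(U)=\operatorname{int}\overline{U}$
is a frame homomorphism from $\Op(P)$ onto it. Clearly $r(U)=1$ if $U$ is
dense, and $r(U)\neq0$ if $U\neq\emptyset$.
\medskip

By (L1), an endomorphism $g$ of $W\times S$ over $W$ amounts to a matrix
$(g_{s,t})_{s,t\in S}$ of opens of $W$ whose rows are partitions:
$g_{s,t}$ is the open over which $g$ sends $s$ to $t$.

\begin{proposition}\label{matrix}
Let $g$ and $h$ be endomorphisms over $W$ of $W\times S$ and $W\times T$,
and let $f\colon S\to T$ be a function.
\begin{enumerate}
\item[i)] $g$ is invertible if and only if the columns of its matrix are
partitions.
\item[ii)] $(W\times f)\,g=h\,(W\times f)$ if and only if
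$g_{s,t}\leq h_{fs,ft}$ for all $s,t\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) If $g$ is invertible, its columns are the rows of $g^{-1}$. Conversely,
if the columns are partitions, the transposed matrix defines an
endomorphism $g'$. Over $g_{s,t}$, the map $g$ sends $s$ to $t$ and $g'$
sends $t$ to $s$. These opens cover $W$ both for fixed $s$ and for fixed
$t$, so $g'g$ and $gg'$ are the identity.

ii) For fixed $s$ the opens $g_{s,t}$ cover $W$, and over $g_{s,t}$ the
equation at $s$ says that $h$ sends $fs$ to $ft$.
\end{proof}

\begin{definition}
Let $G$ be a localic group, that is, a group object in $\Loc$. A
\emph{$G$-set} is a set $S$ with an action $G\times S\to S$, and $\BG$ is
the category of $G$-sets and equivariant functions. For $s,t\in S$ let
$\br{s}{t}\in\Op(G)$ be the inverse image of $t$ under the map $G\to S$,
$g\mapsto gs$. The $G$-set $S$ is \emph{transitive} if it is non-empty and
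$\br{s}{t}\neq0$ for all $s,t\in S$.
\end{definition}

By \ref{matrix}, a function $f$ is equivariant exactly when
$\br{s}{t}\leq\br{fs}{ft}$ for all $s,t$, and $\BG$ is the category
described by matrices in \cite[\S7]{D1}.

\section{The localic group of automorphisms of a point}

Let $F\colon\E\to\Set$ be the inverse image of a point of any topos.

\begin{definition}
An \emph{automorphism of $F$ over a locale $W$} is a natural automorphism
of the functor $\E\to\Loc/W$, $X\mapsto W\times FX$.
\end{definition}

These automorphisms form a group, contravariant in $W$. By \ref{matrix},
to give one is to give for each object $X$ a matrix $(g_{x,y})_{x,y\in FX}$
of opens of $W$, in such a way that:
\begin{enumerate}
\item[(R1)] the rows and columns of each matrix are partitions;
\item[(R2)] $g_{x,y}\leq g_{fx,fy}$ for each $f\colon X\to Y$ and
$x,y\in FX$.
\end{enumerate}

\begin{proposition}\label{aut}
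There is a localic group $G=\lAut(F)$ such that, naturally in $W$, the
group of maps $W\to G$ is the group of automorphisms of $F$ over $W$. It
acts on each $FX$, and each $F(f)$ is equivariant. The automorphism
corresponding to $g\colon W\to G$ has matrices $g_{x,y}=g^*\br{x}{y}$, and
the opens $\br{x}{y}$ generate the frame $\Op(G)$.
\end{proposition}

\begin{proof}
Let $\C\subset\E$ be a small full generating subcategory. Present a frame
$\Op(G)$ by generators $\br{x}{y}$, for $X\in\C$ and $x,y\in FX$, subject
to (R1) and (R2) for the objects and arrows of $\C$. A map $W\to G$ is
then a natural automorphism of the restriction to $\C$ of
$X\mapsto W\times FX$. This functor preserves colimits by (L1), and every
object of $\E$ is canonically the colimit of the objects of $\C$ over it
\cite[IV.1]{SGA4}. So the automorphism extends uniquely from $\C$ to $\E$.
By the Yoneda lemma $G$ is a group object, and the automorphism
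corresponding to the identity map of $G$ gives the actions.
\end{proof}

The presentation in this proof is that of \cite[4.7]{D1}, which extends
Wraith's presentation \cite{W} for a single set. Thus $G$ is Dubuc's
group, whichever site $\C\subset\E$ is used to define it (compare
\cite{DS}).

\section{Proof of the transitivity theorem}

Assume \ref{ass}. Preorder the triples $(X,x,y)$, where $x,y\in FX$, by
\[
(X,x,y)\leq(X',x',y')\iff
fx=x'\text{ and }fy=y'\text{ for some }f\colon X\to X'.
\]
Let $P$ be the set of isomorphism classes of triples $(A,a,b)$ in which
$A$ is an atom (\ref{atoms}\,v). Make $P$ a topological space by taking
the downward closed subsets as opens. For any object $X$ and $x,y\in FX$
we have the open set
\[
P_{x,y}=\{\,q\in P \mid q\leq(X,x,y)\,\}.
\]

\begin{proposition}\label{dense}
For fixed $x\in FX$, the sets $P_{x,y}$, $y\in FX$, are pairwise disjoint
and their union is dense. The same holds for the sets $P_{y,x}$,
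$y\in FX$.
\end{proposition}

\begin{proof}
Suppose that $f,f'\colon A\to X$ witness that $(A,a,b)$ lies in $P_{x,y}$
and in $P_{x,y'}$. Then $fa=x=f'a$, so $f=f'$ by \ref{atoms}\,iii), and
$y=fb=y'$.

Now let $(A,a,b)\in P$ be arbitrary. By \ref{atoms}\,i) there is an atom
$B\subset A\times X$ with $(a,x)\in FB$. By \ref{atoms}\,ii) the
projection $FB\to FA$ is surjective, so $(b,y)\in FB$ for some $y$. The
triple $(B,(a,x),(b,y))$ lies below both $(A,a,b)$ and $(X,x,y)$. Thus
every open set containing $(A,a,b)$ meets $\bigcup_y P_{x,y}$.

The last assertion follows by exchanging the two elements in every triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $W$ be the locale of regular open subsets of $P$, and put
\[
g_{x,y}=r(P_{x,y}).
\]
Condition (R1) holds by \ref{dense} and (L3). Condition (R2) holds because
$P_{x,y}\subset P_{fx,fy}$. So these matrices define an automorphism of
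$F$ over $W$, that is, a map $g\colon W\to\lAut(F)$.

Let $A$ be an atom. Then $FA\neq\emptyset$ by \ref{atoms}\,ii). For
$a,b\in FA$, the set $P_{a,b}$ contains $(A,a,b)$. Hence
$g^*\br{a}{b}=r(P_{a,b})\neq0$, and so $\br{a}{b}\neq0$.
\end{proof}

\section{The topos of actions of a localic group}

In this section $G$ is any localic group. By an \emph{element} of $G$ we
mean a map $g\colon W\to G$ with $W$ non-empty. The elements with domain
$W$ form an ordinary group, which acts on the maps $W\to S$ for every
$G$-set $S$. As $W$ is non-empty, we may identify $S$ with the set of
constant maps. Then $gs=t$ holds if and only if $g$ factors through
$\br{s}{t}$.

To \emph{restrict} $g$ is to compose it with a map $W'\to W$, where $W'$
is non-empty. Restriction preserves equations, and we have two rules.
\begin{enumerate}
\item[(a)] Any two elements can be restricted to a common domain: take the
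product of their domains, and use (L2).
\item[(b)] Given $s\in S$, any element $g$ can be restricted so that
$gs\in S$: take a non-zero member of the partition $gs\colon W\to S$.
\end{enumerate}
Write $s\sim t$ if $gs=t$ for some element $g$; equivalently, if
$\br{s}{t}\neq0$.

\begin{proposition}\label{orbits}
On any $G$-set $S$, the relation $\sim$ is an equivalence relation. The
sub-$G$-sets of $S$ are the unions of its classes. In particular the
classes, called \emph{orbits}, are transitive $G$-sets.
\end{proposition}

\begin{proof}
Reflexivity and symmetry come from the unit and inverses. If $gs=t$ and
$ht=u$, restrict $g$ and $h$ to a common domain; then $(hg)s=u$. A subset
$T$ is stable under the action exactly when, for each $s\in T$, the map
$G\to S$, $g\mapsto gs$, factors through $T$. This says that
$\br{s}{t}=0$ whenever $s\in T$ and $t\notin T$.
\end{proof}

\begin{proposition}\label{lift}
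Let $S$ and $T$ be transitive $G$-sets, and let $s\in S$, $t\in T$ satisfy
$\br{s}{s}\leq\br{t}{t}$. Then there is an equivariant surjection $S\to T$
sending $s$ to $t$. It is bijective if $\br{s}{s}=\br{t}{t}$.
\end{proposition}

\begin{proof}
Let $R$ be the orbit of $(s,t)$ under the diagonal action on $S\times T$.
Any $s'\in S$ is of the form $gs$, and by (b) we may suppose $gt\in T$. So
the projection $R\to S$ is surjective, and likewise $R\to T$.

Suppose that $g(s,t)=(s',t')$ and $h(s,t)=(s',t'')$. By (a) we may suppose
that $g$ and $h$ have the same domain. Then $h^{-1}g$ fixes $s$, so it
factors through $\br{s}{s}\leq\br{t}{t}$ and fixes $t$. Hence
$t'=gt=ht=t''$. Thus $R\to S$ is bijective, and $S\cong R\to T$ is the
required map. If $\br{s}{s}=\br{t}{t}$, then $R\to T$ is bijective by
symmetry.
\end{proof}

Giraud's theorem \cite[IV.1.2]{SGA4} says that a locally small category is
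a topos if it has finite limits, disjoint and universal coproducts,
effective and universal equivalence relations, and a set of generators.

\begin{proposition}\label{easy}
$\BG$ is a connected atomic topos. The forgetful functor $\BG\to\Set$
creates finite limits and all colimits, and so is the inverse image of a
point.
\end{proposition}

\begin{proof}
By (L1), finite limits of sets are limits in $\Loc$, and the functors
$G\times(-)$ and $G\times G\times(-)$ preserve colimits of sets. So the
forgetful functor creates finite limits and all colimits. As it also
reflects isomorphisms, $\BG$ inherits Giraud's exactness conditions from
$\Set$.

By \ref{orbits}, every $G$-set is a coproduct of transitive ones. By
\ref{lift}, a transitive $G$-set is determined up to isomorphism by one
open $\br{s}{s}$ of $G$. So the transitive $G$-sets provide a set of
generators, and $\BG$ is a topos. They are atoms by \ref{orbits}, and $1$
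is one of them.
\end{proof}

\section{Characterization of pointed connected atomic topoi}

Assume \ref{ass} and let $G=\lAut(F)$. By \ref{aut}, $F$ lifts to a
functor $\Phi\colon\E\to\BG$. By \ref{easy}, $\Phi$ preserves finite
limits and all colimits, and by \ref{atoms}\,iv) it is faithful.

\begin{theorem}\label{hard}
The functor $\Phi\colon\E\to\BG$ is an equivalence.
\end{theorem}

\begin{proof}
1) \emph{Every sub-$G$-set $T$ of $\Phi X$ is $\Phi Y$ for some subobject
$Y\subset X$.} Write $X$ as a coproduct of atoms $A_i$. By Theorem
\ref{trans} and \ref{orbits}, each $FA_i$ is contained in $T$ or disjoint
from it. Let $Y$ be the coproduct of the $A_i$ of the first kind.

\smallskip
2) \emph{$\Phi$ is full.} The graph of an equivariant function
$u\colon\Phi X\to\Phi Y$ is a sub-$G$-set of $\Phi(X\times Y)$. By 1) it
is $\Phi R$ for some $R\subset X\times Y$. The projection $R\to X$ is
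invertible because $F$ reflects isomorphisms, and $\Phi$ sends the
composite $X\cong R\to Y$ to $u$.

\smallskip
3) \emph{$\Phi$ is essentially surjective.} Since $\Phi$ preserves
coproducts, it suffices to treat a transitive $G$-set $S$. Choose
$s\in S$. By \ref{aut}, the open $\br{s}{s}$ is a join of finite meets
$\bigwedge_i\br{x_i}{y_i}$, with $x_i,y_i\in FX_i$. The unit $1\to G$ is a
point of $\br{s}{s}$, hence of one of these meets, and in that meet
$x_i=y_i$ for all $i$. Let $a=(x_i)_i$, and let $A\subset\prod_iX_i$ be an
atom with $a\in FA$. Then
\[
\br{a}{a}\;\leq\;\bigwedge\nolimits_i\br{x_i}{x_i}\;\leq\;\br{s}{s}.
\]
As $\Phi A$ is transitive, \ref{lift} gives an equivariant surjection
$\Phi A\to S$. By 1), its kernel pair is $\Phi R$ for some
$R\subset A\times A$. So $S$ is the coequalizer of
$\Phi R\rightrightarrows\Phi A$, and therefore $S\cong\Phi Q$, where $Q$
is the coequalizer of $R\rightrightarrows A$.
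\end{proof}

Dubuc's lifting lemma \cite[2.3]{D1}, a step in his proof, is now a
consequence.

\begin{corollary}
Let $A$, $B$ be atoms, and let $a\in FA$, $b\in FB$ satisfy
$\br{a}{a}\leq\br{b}{b}$. Then there is a unique $f\colon A\to B$ with
$fa=b$.
\end{corollary}

\begin{proof}
Existence follows from \ref{trans}, \ref{lift} and the fullness of $\Phi$.
Uniqueness is \ref{atoms}\,iii).
\end{proof}

This brings us to the theorem of the introduction.

\begin{theorem}
Let $\E$ be a topos, $p\colon\Set\to\E$ a point, and $F=p^*$. Then $\E$ is
connected and atomic if and only if $\E\simeq\BG$ for some localic group
$G$. In that case one may take $G=\lAut(F)=\lAut(p)^{op}$, and the
equivalence then identifies $F$ with the forgetful functor.
\end{theorem}

\begin{proof}
Every $\BG$ is connected and atomic by \ref{easy}. The converse and the
last sentence are \ref{hard}.
\end{proof}

\end{document}
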